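\documentclass[12pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim*}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fe}{\mathfrak{e}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Stiffness on tori and nilmanifolds]{A criterion for stiffness of
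non-semisimple groups acting on tori and nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider random walks on a torus by a group $\Gamma$ of automorphisms whose
Zariski closure is, up to finite index, the semidirect product of a semisimple
group $L$ and a unipotent group. We prove that the action is stiff, meaning that
all stationary measures of all generating walks are invariant, if and only if
the space of $L$-fixed vectors is $\Gamma$-invariant. No moment condition is
imposed on the walks. When $L$ has no compact factors, we prove the same
criterion on every compact nilmanifold. For instance, the automorphism group of
the free group $F_3$ acts stiffly on the nilmanifold of the free $c$-step
nilpotent quotient of $F_3$ exactly when $c\le 9$.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the problem of deciding which groups of automorphisms of a
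torus, or of a nilmanifold, act stiffly in the sense of Furstenberg. It has
recently been shown that semisimple groups without compact factors do, and
examples have been announced of non-semisimple groups which do not. We solve the
problem on tori for all groups whose Zariski closure has no non-trivial
algebraic torus in its radical. On nilmanifolds we solve it for all groups whose
Zariski closure is virtually generated by unipotent elements. In both cases the
answer is a condition of linear algebra.

\subsection{Stiff actions on tori}
Let a countable group $\Gamma$ act by homeomorphisms on a compact metric space
$X$. A probability measure $\mu$ on $\Gamma$ is \emph{generating} if its support
generates $\Gamma$ as a group. A probability measure $\nu$ on $X$ is
\emph{$\mu$-stationary} if
\[
\nu=\mu*\nu=\sum_{\gamma\in\Gamma}\mu(\gamma)\,\gamma_*\nu .
\]
We call the action \emph{stiff} if for every generating $\mu$, every
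$\mu$-stationary measure is $\Gamma$-invariant.

Furstenberg \cite{Fu98} proved invariance of the stationary measures for a
special walk on $\SL_d(\Z)$ acting on $\T^d=\R^d/\Z^d$, and suggested that this
action is stiff. Under moment assumptions on $\mu$, invariance was proved for
large classes of groups by Bourgain, Furman, Lindenstrauss and Mozes
\cite{BFLM}, by Benoist and Quint \cite{BQ2,BQ3}, and by He and de Saxc\'e
\cite{HdS}. Some non-semisimple groups are covered, again under moment
assumptions, by Eskin and Lindenstrauss \cite{EL} and by He, Lakrec and
Lindenstrauss \cite{HLL1,HLL2}. Frisch and Vigdorovich \cite{FV} recently
confirmed Furstenberg's suggestion. They proved stiffness for several classes of
irreducible groups, and for groups with semisimple Zariski closure without
compact factors. They also announce examples of non-stiff actions, both by
affine maps and by automorphisms of tori.

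For $\Gamma\le\GL_d(\Z)$, let $G$ be its Zariski closure in $\GL_d(\R)$ and
$G^\circ$ the Zariski identity component of $G$. We will assume that the radical
of $G^\circ$ is unipotent, that is,
\begin{equation}\label{eq:radical}
G^\circ=L\ltimes U,\qquad L\text{ semisimple},\quad U\text{ unipotent}.
\end{equation}
This holds, for example, if $G^\circ$ is perfect or generated by unipotent
elements, or if $\Gamma$ has property (T). The Levi subgroup $L$ is unique up to
conjugation by $U$, and we take it to be defined over $\Q$. For a representation
$V$ of $G$, we write $V^L$ for the space of $L$-fixed vectors.

\begin{thm}\label{thm:torus}
Let $\Gamma\le\GL_d(\Z)$ satisfy \eqref{eq:radical}. The following are
equivalent.
\begin{enumerate}
\item The action of $\Gamma$ on $\T^d$ is stiff.
\item For every symmetric $\mu$ with $\supp\mu=\Gamma$, every $\mu$-stationary
measure is $\Gamma$-invariant.
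\item The subspace $(\R^d)^L$ is $\Gamma$-invariant.
\end{enumerate}
\end{thm}

The group $L$ may have compact factors, in which case the invariant measures
need not be homogeneous. Condition (3) holds whenever $U$ is trivial or $L$
fixes no non-zero vector. It is not preserved by transposition. Indeed, let $A$
range over $\SL_2(\Z)$ and $v$ over $\Z^2$, and consider on $\T^2\times\T$ the
two groups of maps
\[
(x,t)\mapsto (Ax,\ t+\langle v,x\rangle)
\qquad\text{and}\qquad
(x,t)\mapsto (Ax+tv,\ t).
\]
In both cases $(\R^3)^L$ is the $t$-axis. Every Zariski dense subgroup of the
first group acts stiffly, and no Zariski dense subgroup of the second does. For
the full second group, this failure is the affine example announced in
\cite{FV}.

\subsection{Stiff actions on nilmanifolds}

\subsubsection{Nilmanifolds and algebraic measures}
A \emph{nilmanifold} is a quotient $X=N/\Lambda$ of a connected, simply
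connected nilpotent Lie group by a lattice. We denote the Lie algebra of $N$ by
$\fn$. The group $\Aut(X)$ consists of the automorphisms of $N$ which preserve
$\Lambda$, and an \emph{affine map} of $X$ is such an automorphism followed by a
left translation. For $\Gamma\le\Aut(X)$ we let $G$ be the Zariski closure of
$\Gamma$ in $\GL(\fn)$.

A \emph{subnilmanifold} is a closed orbit $Mx$ of a closed connected subgroup
$M\le N$. Its \emph{Haar measure} is its $M$-invariant probability measure. We
say that a measure is \emph{algebraic} if it is a finite convex combination of
Haar measures of subnilmanifolds. For background see \cite[Chapter II]{Ra}.

\subsubsection{The semisimple case}
When $G$ is connected and semisimple without compact factors, the stationary
measures on $X$ were classified in \cite{BQ2,BQ3} for finitely supported $\mu$,
and in \cite{PSS} for $\mu$ with a finite first moment. For arbitrary $\mu$, the
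best result so far is the following \cite[Theorem 1.7]{FV}.

\begin{thm}[Frisch--Vigdorovich]\label{thm:FV}
Let $\Gamma\le\Aut(X)$, and suppose that $G^\circ$ is semisimple without compact
factors. If $\supp\mu$ generates $\Gamma$ as a semigroup, then every
$\mu$-stationary measure on $X$ is $\Gamma$-invariant.
\end{thm}

\subsubsection{New results}
We determine exactly when a unipotent radical may be added in
Theorem~\ref{thm:FV}.

\begin{thm}\label{thm:nil}
Let $\Gamma\le\Aut(X)$ satisfy \eqref{eq:radical}, and suppose that $L$ has no
compact factors. Then the action of $\Gamma$ on $X$ is stiff if and only if
\begin{equation}\label{eq:criterion}
\text{the subspace }\fn^L\text{ is }\Gamma\text{-invariant}.
\end{equation}
If \eqref{eq:criterion} holds, then for every generating $\mu$, every ergodic
$\mu$-stationary measure is algebraic. If it fails, then some symmetric $\mu$
with $\supp\mu=\Gamma$ has a stationary measure which is not invariant.
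\end{thm}

Unipotent radicals occur naturally in this setting, because inner automorphisms
are unipotent. As an illustration, let $F_n$ be the free group of rank $n\ge2$.
Its largest $c$-step nilpotent quotient is a lattice in the free $c$-step
nilpotent Lie group of rank $n$, and $\Aut(F_n)$ acts on the resulting
nilmanifold $X_{n,c}$. The case $c=1$ is the action of $\GL_n(\Z)$ on $\T^n$.

\begin{cor}\label{cor:free}
The action of $\Aut(F_n)$ on $X_{n,c}$ is stiff if and only if $c\le c_n$, where
\[
c_2=2,\qquad c_3=9,\qquad c_n=2n\quad\text{for }n\ge4.
\]
\end{cor}

Our proofs of stiffness start from Furstenberg's observation that the limit
measures of a walk do not change when a fixed word is appended to the random
product. We exploit it through the coupling introduced in \cite{FV}, which lifts
a stationary measure to an auxiliary nilmanifold carrying a second action of
$\Gamma$. In our setting the second action is not semisimple, and the main work
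is to analyze it. In \S\ref{sec:tori} we do this on tori, by combining the two
actions one irreducible layer at a time. In \S\ref{sec:nil} we classify
invariant measures on nilmanifolds and reduce Theorem~\ref{thm:nil} to the case
of tori. In \S\ref{sec:converse} we treat the groups for which
\eqref{eq:criterion} fails.

\begin{rem}
We do not know a criterion for stiffness when \eqref{eq:radical} is dropped, nor
whether compact factors can be allowed in Theorem~\ref{thm:nil}.
\end{rem}

\section{Preliminaries}

We first record the results from the literature that we use, and then set up the
two constructions which are common to both theorems.

\subsection{Limit measures and subgroups of finite index}
Let $\mu$ be generating, and let $S$ be the semigroup generated by $\supp\mu$
and the identity. Let $b_1,b_2,\dots$ be independent with law $\mu$. The next
statement needs no moment assumption; see \cite{Fu63,GR,BQbook} or
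\cite[Proposition 2.1]{FV}.

\begin{prop}[Furstenberg]\label{prop:limit}
Let $\nu$ be $\mu$-stationary. Almost surely the limit
$\nu_b=\lim_n(b_1\cdots b_ns)_*\nu$ exists for all $s\in S$ and does not depend
on $s$. The mean of $\nu_b$ is $\nu$. In particular $\mu^{*n}*s_*\nu\to\nu$ for
every $s\in S$.
\end{prop}

\begin{lem}\label{lem:index}
Let $\Gamma_1$ be a normal subgroup of finite index in $\Gamma$. There is a
generating measure $\mu_1$ on $\Gamma_1$ such that every $\mu$-stationary
measure $\nu$ is $\mu_1$-stationary. If such a $\nu$ is $\Gamma_1$-invariant,
then it is $\Gamma$-invariant.
\end{lem}

\begin{proof}
Let $\mu_1$ be the law of the first of the products $b_1\cdots b_n$, $n\geq1$,
that lies in $\Gamma_1$. Then $\nu$ is $\mu_1$-stationary by optional stopping,
and every element of $S\cap\Gamma_1$ is a product of elements of $\supp\mu_1$.
Every coset of $\Gamma_1$ meets $S$. By Schreier's lemma, $\Gamma_1$ is
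therefore generated by elements of the form $st^{-1}$ with $s,t\in S$. If
$u\in S$ satisfies $tu\in\Gamma_1$, then $st^{-1}=(su)(tu)^{-1}$ and
$su,tu\in S\cap\Gamma_1$. So $\mu_1$ is generating. If $\nu$ is
$\Gamma_1$-invariant, then $\gamma\mapsto\gamma_*\nu$ is harmonic on the finite
group $\Gamma/\Gamma_1$, and hence constant.
\end{proof}

\subsection{Linear groups and tori}\label{sub:linear}
An affine map $\gamma$ of $X$ satisfies $\gamma(nx)=D_\gamma(n)\gamma(x)$ for an
automorphism $D_\gamma$ of $N$. For a countable group $\Gamma$ of affine maps,
$G$ will denote the Zariski closure of $\{D_\gamma\}$ in $\GL(\fn)$. Condition
\eqref{eq:radical} and the absence of compact factors pass to subgroups of
finite index and to images of $G$ in algebraic representations. In particular
they pass to invariant subnilmanifolds and to quotients. Connectedness of $G$
always refers to the Zariski topology. If $G$ is connected, then a vector or a
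subspace with a finite $\Gamma$-orbit is invariant.

Every $\Gamma\le\GL_d(\Z)$ has a finitely generated Zariski dense subgroup.
Indeed, take a finitely generated subgroup whose closure has maximal dimension.
The identity component $H$ of this closure is a normal $\Q$-subgroup of $G$. The
image of $\Gamma$ in $G/H$ is a torsion group which preserves a lattice in a
faithful representation, so it is finite.

A torus $Z\neq0$ on which $\Gamma$ acts by automorphisms is \emph{irreducible}
if its only invariant subtori are $0$ and $Z$. We write $\fz$ for its Lie
algebra. Suppose that $G$ is connected and satisfies \eqref{eq:radical}, and
that $Z$ is irreducible. The subspaces $\fz^U\ne0$ and $\fz^G$ are rational and
invariant. So $U$ acts trivially on $\fz$, and either $\fz^G=0$ or $Z$ is a
circle with trivial action. In the second case we call $Z$ a \emph{trivial
circle}.

\begin{thm}\label{thm:input}
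Let $\kappa$ be a finitely supported probability measure on the automorphism
group of a torus $Z$. Suppose that the group generated by $\supp\kappa$ has
connected semisimple Zariski closure $H$. Let $B\subset\fz$ be the space of
vectors with bounded orbit.
\begin{enumerate}
\item[(a)] {\rm(He--de Saxc\'e)} Suppose that $z\in Z$ lies in no set of the
form $q+Z_1+B$, with $q$ a torsion point and $Z_1\ne Z$ an invariant subtorus.
Then $\frac1n\sum_{j=1}^n\kappa^{*j}*\delta_z$ converges to Haar measure.
\item[(b)] {\rm(Benoist--Quint)} If $H$ has no compact factors, then every
ergodic invariant measure on $Z$ is the average of the Haar measures of finitely
many cosets of an invariant subtorus.
\end{enumerate}
\end{thm}

Part (a) is a qualitative form of the main theorem of \cite{HdS}, and part (b)
is in \cite{BQ2,BQ3}. Note that if $\fz$ has no non-zero fixed vector, then a
coset of a subtorus $Z_1$ with a finite orbit contains a torsion point. The
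reason is that a subgroup of finite index has only finitely many fixed points in
$Z/Z_1$.

We also need two facts about linear actions.

\begin{prop}\label{prop:linear}
Let $V$ be a real vector space and let $\Gamma\le\GL(V)$ be countable, with
connected Zariski closure $G$ satisfying \eqref{eq:radical}.
\begin{enumerate}
\item[(a)] If $L$ has no compact factors, then every $\Gamma$-invariant
probability measure on $V$ or on $\mathbb P(V)$ is carried by $V^G$ or by
$\mathbb P(V^G)$, respectively.
\item[(b)] If $G$ is semisimple, $\mu$ is generating and $\Gamma v$ is
unbounded, then $\|b_n\cdots b_1v\|\to\infty$ almost surely.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) is Furstenberg's form of the Borel density theorem, see
\cite[\S3.2]{Zi}. For (b) we may assume that $V$ is irreducible. Then $S$ is
strongly irreducible, unbounded, and contained in $\SL(V)$. We apply the theorem
of Guivarc'h and Raugi \cite[Part A, Theorem III.3.1]{BL}, which has no moment
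hypothesis, to the transposed matrices. It says that almost surely all limit
points of $b_n\cdots b_1/\|b_n\cdots b_1\|$ have the same non-zero kernel, and
that this kernel does not contain $v$. Since the determinants equal $1$, the
norms $\|b_n\cdots b_1\|$ tend to infinity, and (b) follows.
\end{proof}

\subsection{Extensions by a central torus}\label{sub:ext}
A \emph{central torus} of $X$ is a group $Z=C/(C\cap\Lambda)$, where $C$ is a
connected rational subgroup of the center of $N$. It acts freely on $X$, and
$X/Z$ is a nilmanifold. For points $x,x'$ of one $Z$-orbit, $x-x'$ denotes the
element of $Z$ which takes $x'$ to $x$.

Let $\Gamma$ be a countable group of affine maps, $Z$ an invariant central
torus, and $\nu'$ a $\Gamma$-invariant probability measure on $X/Z$. A
\emph{family} $\rho$ assigns measurably to $\nu'$-a.e.\ $y\in X/Z$ a signed
measure $\rho_y$ on the fiber over $y$, with uniformly bounded total variation.
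The group acts on families by $(\gamma\rho)_y=\gamma_*\rho_{\gamma^{-1}y}$. If a
$\mu$-stationary measure projects to $\nu'$, then its conditional measures form
a \emph{stationary} family, that is, $\rho=\sum_\gamma\mu(\gamma)\gamma\rho$.

The \emph{difference measure} $\Delta\rho$ on $Z$ is defined by
\[
\int K\,d\Delta\rho=\iiint K(x-x')\,d\rho_y(x)\,d\rho_y(x')\,d\nu'(y).
\]
It satisfies $\Delta(\gamma\rho)=\gamma_*\Delta\rho$. By a \emph{kernel} we mean
either a character of $Z$, or a function $K_B$ of the following kind. Here
$B\subset\fz$ is a subspace which injects into $Z$ and carries a Euclidean norm,
and
\[
K_B(z)=e^{-|z|^2}\quad\text{for }z\in B,\qquad K_B(z)=0\quad\text{otherwise}.
\]
For each kernel, $\|\rho\|_K^2=\int K\,d\Delta\rho$ defines a Hilbert seminorm
on families. A family is zero if its seminorm vanishes for all characters. If
each $\rho_y$ is carried by countably many $B$-orbits, then $\|\rho\|_{K_B}=0$
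also forces $\rho=0$, because the Gaussian has a positive Fourier transform.

\begin{lem}\label{lem:convex}
Let $\mu$ be generating and let $\rho$ be a stationary family. For every kernel
$K$ and every $n$,
\begin{equation}\label{eq:convex}
\int K\,d\Delta\rho\le\int K\,d(\mu^{*n}*\Delta\rho).
\end{equation}
Moreover, $\rho$ is $\Gamma$-invariant in each of the following cases:
\begin{enumerate}
\item[(a)] $\Gamma$ acts trivially on $Z$;
\item[(b)] each $\rho_y$ is $Z$-invariant;
\item[(c)] each $\rho_y$ is carried by countably many $B$-orbits, where $B$ is
as above and $\Gamma$ preserves $B$ and its norm.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\rho$ is the $\mu^{*n}$-average of the families $\gamma\rho$,
\[
\sum_\gamma\mu^{*n}(\gamma)\|\gamma\rho\|_K^2
=\|\rho\|_K^2+\sum_\gamma\mu^{*n}(\gamma)\|\gamma\rho-\rho\|_K^2 .
\]
This gives \eqref{eq:convex}. If $K$ is $\Gamma$-invariant, it also gives
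$\|\gamma\rho-\rho\|_K=0$ for $\gamma\in\supp\mu$. Apply this to all characters
in case (a), to $K=1$ in case (b), and to $K_B$ in case (c).
\end{proof}

Case (a) is the mechanism behind the stiffness of distal actions \cite{Fu98}.
Passing to differences in order to remove translation parts is an idea used in
\cite{HLL1}.

Let $W\subset Z$ be the image of a subspace of $\fz$. For a non-negative family
$\rho$, let $\rho^W_y$ be the restriction of $\rho_y$ to the union of the
$W$-orbits of positive $\rho_y$-measure. The operation $\rho\mapsto\rho^W$ is
countably additive, and $\gamma(\rho^W)=(\gamma\rho)^{\gamma W}$. So if $W$ is
invariant and $\rho$ is stationary, then $\rho^W$ and $\rho-\rho^W$ are
stationary.

\begin{lem}\label{lem:haar}
Let $\kappa$ be a finitely supported probability measure on $\Gamma$ whose image
in $\Aut(Z)$ is as in Theorem~\ref{thm:input}, and let $B$ be as in that
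theorem. Let $\rho$ be a non-negative $\kappa$-stationary family such that
$\rho^{Z_1+B}=0$ for every $H$-invariant subtorus $Z_1\ne Z$. Then a.e.\
$\rho_y$ is $Z$-invariant.
\end{lem}

\begin{proof}
The measure $\Delta\rho$ vanishes on every coset of every $Z_1+B$. So
Theorem~\ref{thm:input}(a) applies to $\Delta\rho$-a.e.\ point. Averaging
\eqref{eq:convex} over $n$, we get $\|\rho\|_\chi=0$ for every character
$\chi\ne1$.
\end{proof}

\begin{prop}\label{prop:finite}
Let $\Gamma$ be a group of affine maps of a nilmanifold $X$, with $G$ connected
and satisfying \eqref{eq:radical}. If $\kappa$ is generating and finitely
supported, then every $\kappa$-stationary measure $\nu$ is $\Gamma$-invariant.
\end{prop}

\begin{proof}
Let $Z$ be an irreducible invariant central torus. By induction on the
dimension, the image of $\nu$ in $X/Z$ is invariant. Let $\rho$ be the family of
conditional measures. If $Z$ is a trivial circle, use Lemma~\ref{lem:convex}(a).
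Otherwise let $B\subset\fz$ be the space of vectors with bounded orbit. A
lattice vector in $B$ has a finite orbit and is therefore zero, so $B$ injects
into $Z$. Now $\rho^B$ is invariant by Lemma~\ref{lem:convex}(c), and
$\rho-\rho^B$ is invariant by Lemmas \ref{lem:haar} and \ref{lem:convex}(b).
\end{proof}

\subsection{The coupling}\label{sub:coupling}
The following construction is a version of the coupling of \cite{FV}. Let
$\Gamma\le\Aut(X)$. For $g\in\Gamma$ and $v\in\fn$, define
$f_{g,v}:\Gamma\to\fn$ by $f_{g,v}(\gamma)=g\gamma v$. These functions span a
finite dimensional space. So under the pointwise bracket they generate a finite
dimensional nilpotent Lie algebra $\widetilde\fn$. Put
\[
\widetilde N=\exp\widetilde\fn\subset N^\Gamma,\qquad
\widetilde\Lambda=\widetilde N\cap\Lambda^\Gamma,\qquad
\widetilde X=\widetilde N/\widetilde\Lambda .
\]
Finitely many evaluations separate the elements of $\widetilde\fn$, so
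$\widetilde\Lambda$ is discrete. It contains $\exp f_{g,v}$ whenever
$\exp v\in\Lambda$, so it lies in no proper connected subgroup. Hence it is a
lattice \cite[Theorem 2.1]{Ra}.

There are two commuting actions of $\Gamma$ on $\widetilde X$ by automorphisms.
The \emph{left action} is $(gf)(\gamma)=g(f(\gamma))$, and the \emph{right
action} is $(R_\delta f)(\gamma)=f(\gamma\delta)$. The elements of
$\widetilde\fn$ extend to polynomial maps on $G$, so both actions extend to
algebraic representations of $G$ on $\widetilde\fn$. Let
$\pi_\gamma:\widetilde X\to X$ be evaluation at $\gamma$, and let
$\iota_g:X\to\widetilde X$ be induced by the homomorphism $v\mapsto f_{g,v}$.
Then
\begin{equation}\label{eq:relations}
\pi_\gamma\iota_g=g\gamma,\quad
\pi_\gamma R_\delta=\pi_{\gamma\delta},\quad
\pi_\gamma g=g\pi_\gamma,\quad
R_\delta\iota_g=\iota_g\delta,\quad
g\iota_{g'}=\iota_{gg'} .
\end{equation}

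\begin{prop}\label{prop:lift}
Suppose that $G$ is connected and satisfies \eqref{eq:radical}. Let $\mu$ be
generating and let $\nu$ be $\mu$-stationary on $X$. Then there is a probability
measure $\widetilde\nu$ on $\widetilde X$ such that:
\begin{enumerate}
\item $(\pi_e)_*\widetilde\nu=\nu$;
\item $\widetilde\nu$ is invariant under the right action and $\mu$-stationary
for the left action;
\item $\widetilde\nu$ lies in the closed convex hull of the measures
$(\iota_g\delta)_*\nu$, for $g,\delta\in\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal C$ be the set of measures $\eta$ in this closed convex hull with
$(\pi_s)_*\eta=\nu$ for all $s\in S$. The image of
$\sum_g\mu^{*n}(g)(\iota_g)_*\nu$ under $\pi_s$ is $\mu^{*n}*s_*\nu$. So by
Proposition~\ref{prop:limit}, every limit point of these sums belongs to
$\mathcal C$. Thus $\mathcal C$ is non-empty, compact and convex. By
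\eqref{eq:relations} it is preserved by $R_s$ for $s\in S$, and by left
convolution with $\mu$.

Let $F\subset S$ be a finite set which generates a Zariski dense subgroup. The
average of the maps $R_s$, $s\in F$, has a fixed point in $\mathcal C$. By
Proposition~\ref{prop:finite} this measure is fixed by each $R_s$, $s\in F$.
Letting $F$ exhaust $S$, we see by compactness that $\mathcal C$ contains
measures invariant under the whole right action. They form a compact convex set,
in which left convolution with $\mu$ has a fixed point.
\end{proof}

\section{Random walks on tori}\label{sec:tori}

In this section $X=\T^d$, the group $\Gamma$ satisfies \eqref{eq:radical}, and
$(\R^d)^L$ is $\Gamma$-invariant. Our aim is to show that the action is stiff.
By Lemma~\ref{lem:index} we may assume that $G$ is connected. The space
$\widetilde X$ is now a torus, on which $\Gamma\times\Gamma$ acts. The
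hypothesis on $(\R^d)^L$ enters only through the next lemma.

\begin{lem}\label{lem:layers}
Let $Z$ be a subquotient torus of $\widetilde X$ which is irreducible under
$\Gamma\times\Gamma$. If the right action fixes a non-zero vector of $\fz$, then
both actions on $Z$ are trivial.
\end{lem}

\begin{proof}
The maps $v\mapsto f_{g,v}$ intertwine the action on $\R^d$ with the right
action, and their images span $\widetilde\fn$. Since $L$ is semisimple, a vector
of $\fz$ fixed by the right action is therefore represented by a sum of
functions $f_{g,v}$ with $v\in(\R^d)^L$. By hypothesis such a sum takes all its
values in $(\R^d)^L$. So it is also fixed by the left action of $L$. By
\S\ref{sub:linear}, $U\times U$ acts trivially on $\fz$. Hence the vector is
fixed by $\Gamma\times\Gamma$, and $Z$ is a trivial circle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}, $(3)\Rightarrow(1)$]
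Let $\mu$ be generating, let $\nu$ be $\mu$-stationary, and let $\widetilde\nu$
be given by Proposition~\ref{prop:lift}. Since $\pi_e$ is equivariant for the
left action, it is enough to show that $\widetilde\nu$ is left invariant.

We argue by induction along a maximal chain of
$\Gamma\times\Gamma$-invariant subtori of $\widetilde X$. So let $Y$ be a
quotient of $\widetilde X$ in this chain and $Z\subset Y$ the next irreducible
subtorus. Assume that the image of $\widetilde\nu$ in $Y/Z$ is invariant under
both actions. Let $\rho$ be the family of conditional measures of the image of
$\widetilde\nu$ in $Y$. It is right invariant and left stationary, and we must
show that it is left invariant. By Lemmas \ref{lem:layers} and
\ref{lem:convex}(a), we may assume that the right action fixes no non-zero
vector of $\fz$. Recall that both actions on $\fz$ factor through $L$.

Let $B\subset\fz$ be the space of vectors with bounded right orbit. It injects
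into $Z$, it is a sum of isotypic components for the right action, and it is
preserved by the left action. We treat the families $\rho^B$ and
$\eta=\rho-\rho^B$ separately.

We begin with $\eta$, which we may assume is non-zero. Let $\mathcal Z$ be the
set of right invariant subtori $Z_1\subset Z$ with $\eta^{Z_1+B}\ne0$ that have
the smallest possible dimension. This dimension is positive. For distinct
$Z_1,Z_2\in\mathcal Z$ we have
\[
(\fz_1+B)\cap(\fz_2+B)=(\fz_1\cap\fz_2)+B,
\]
because $B$ is a sum of isotypic components. So a coset of $Z_1+B$ meets a coset
of $Z_2+B$ in countably many cosets of $(Z_1\cap Z_2)^\circ+B$. By minimality,
the families $\eta^{Z_1+B}$, $Z_1\in\mathcal Z$, are mutually singular. Their
total masses $w(Z_1)$ therefore have a finite sum. Extend $w$ by zero to the
other right invariant subtori of the same dimension. Left stationarity gives
\[
w(Z_1)=\sum_g\mu(g)\,w(g^{-1}Z_1).
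\]
Hence the finitely many subtori at which $w$ is maximal are permuted by the left
action. As $G$ is connected they are invariant under $\Gamma\times\Gamma$, and
so $\mathcal Z=\{Z\}$. Now apply Lemma~\ref{lem:haar} to the right action, with
any finitely supported $\kappa$ whose support generates a Zariski dense
subgroup. It shows that a.e.\ $\eta_y$ is $Z$-invariant. By
Lemma~\ref{lem:convex}(b), $\eta$ is left invariant.

We turn to $\rho^B$. Let $B_0\subset B$ be the space of vectors whose left orbit
is bounded as well. Give $B$ a Euclidean norm whose restriction to $B_0$ is left
invariant. By Proposition~\ref{prop:linear}(b), for every $z\in Z$,
\[
\sum_g\mu^{*n}(g)K_B(gz)\underset{n\to\infty}{\longrightarrow}K_{B_0}(z).
\]
Passing to the limit in \eqref{eq:convex}, we get
$\int K_B\,d\Delta\rho^B\le\int K_{B_0}\,d\Delta\rho^B$. Hence $\Delta\rho^B$
vanishes on $B\setminus B_0$. This means that the restriction of $\rho_y^B$ to
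any $B$-orbit is carried by a single $B_0$-orbit. By Lemma~\ref{lem:convex}(c),
$\rho^B$ is left invariant.
\end{proof}

The implication $(1)\Rightarrow(2)$ is immediate, and $(2)\Rightarrow(3)$ is
proved in \S\ref{sec:converse}.

\section{Random walks on nilmanifolds}\label{sec:nil}

Lemma~\ref{lem:layers} fails for nilmanifolds, because brackets produce new
right invariant functions in $\widetilde\fn$. We will instead describe the
ergodic components of $\widetilde\nu$. Throughout this section
\eqref{eq:radical} holds and $L$ has no compact factors.

\subsection{Invariant measures}
The following proposition is due to Benoist and Quint when $G^\circ$ is
semisimple, and related statements under an expansion hypothesis are in
\cite{EL}. We deduce it from Theorem~\ref{thm:input} by taking third
differences, in the spirit of the cubes of Host and Kra \cite{HK}.

\begin{prop}\label{prop:invariant}
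Let $\Gamma$ be a countable group of affine maps of a nilmanifold $X$ which
satisfies \eqref{eq:radical}, with $L$ having no compact factors. Then every
ergodic $\Gamma$-invariant probability measure on $X$ is algebraic.
\end{prop}

The proof uses three lemmas. The first is classical, and the second is proved by
an argument of Burger \cite{Bu}.

\begin{lem}\label{lem:mackey}
Let $\nu$ be ergodic and invariant, and let $Z$ be a central torus on which
$\Gamma$ acts trivially. Then the conditional measures of $\nu$ on the
$Z$-orbits are Haar measures of orbits of one closed subgroup of $Z$.
\end{lem}

\begin{proof}
For a character $\chi$ of $Z$ let $\psi(x)=\int\chi(x-x')\,d\rho_y(x')$, where
$\rho_y$ is the conditional measure on the orbit of $x$. This function is
invariant, and so $\nu$-a.e.\ constant. We have $\psi(x)=\chi(x-x')\psi(x')$. So
either $\psi=0$, or $\chi=1$ almost everywhere for $\Delta\rho$. The characters
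of the second kind form a group, and its annihilator is the required subgroup.
\end{proof}

\begin{lem}\label{lem:isolated}
Let $G$ be connected and let $Z$ be a torus on which $\Gamma$ acts by
automorphisms, with $\fz^G=0$. If invariant probability measures $\sigma_n$ on
$Z$ converge to $\delta_0$, then $\sigma_n(\{0\})\to1$.
\end{lem}

\begin{proof}
Otherwise, along a subsequence, the normalized restrictions of $\sigma_n$ to
$Z\setminus\{0\}$ converge to $\delta_0$. Push them forward by the projection of
a punctured neighborhood of $0$ to $\mathbb P(\fz)$. This projection commutes
with each element of $\Gamma$ near $0$. So any limit is an invariant probability
measure on $\mathbb P(\fz)$, contrary to Proposition~\ref{prop:linear}(a).
\end{proof}

\begin{lem}\label{lem:affine}
Let $\Gamma$ act by automorphisms on tori $P$ and $Z$. Suppose that the action
on $P\times Z$ has connected semisimple Zariski closure without compact factors,
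and that the Lie algebra of $P$ has no non-zero fixed vector. Let $\Gamma$ act
on a probability space $\Omega$, preserving the measure, and let
$\Phi:\Omega\times P\to Z$ be measurable and almost everywhere equivariant. Then
for a.e.\ $\omega$, the map $\Phi(\omega,\cdot)$ agrees almost everywhere with a
constant plus a continuous homomorphism.
\end{lem}

\begin{proof}
We may assume that $\Gamma$ is finitely generated. Let $p,p'\in P$ be uniform,
and independent of each other and of $\omega$. The law $\sigma$ of
\[
\bigl(p-p',\ \Phi(\omega,p)-\Phi(\omega,p')\bigr)
\]
is an invariant measure on $P\times Z$. Its projection to $P$ is Haar measure,
which is ergodic. By Theorem~\ref{thm:input}(b), $\sigma$ is a mixture of Haar
measures $\eta$ of cosets of subtori that project onto $P$.

Fix a character $\chi$ of $Z$, and let $\ell$ run over the characters of $P$.
Parseval's identity for $\chi\circ\Phi(\omega,\cdot)$ gives
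\[
\sum_\ell\int\overline{\ell(u)}\chi(z)\,d\sigma(u,z)=1 .
\]
If $\sigma$ is replaced by one of the measures $\eta$, the sum has at most one
non-zero term, and that term has modulus one. So for a.e.\ $\eta$ some term
equals $1$. Consequently, for a.e.\ $(\omega,p,p')$ there is a character
$\ell_{p,p'}$, depending also on $\omega$, such that
\[
\chi\bigl(\Phi(\omega,p)-\Phi(\omega,p')\bigr)=\ell_{p,p'}(p-p').
\]
For a third independent point $p''$ we get
$\ell_{p,p'}(p-p')\,\ell_{p',p''}(p'-p'')=\ell_{p,p''}(p-p'')$. Almost surely no
non-trivial character of $P^2$ equals $1$ at $(p-p',p'-p'')$, so the three
characters coincide. Thus $\ell_{p,p'}$ almost surely depends on $\omega$ alone,
and $\chi\circ\Phi(\omega,\cdot)$ is a constant multiple of a character. This
holds for every $\chi$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:invariant}]
We use induction on $\dim X$. Let $\nu$ be ergodic and invariant. It has
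finitely many ergodic components under a subgroup of finite index, so we are
free to pass to such subgroups. In particular we may assume that $G$ is
connected.

Let $W\ne0$ be an invariant central torus. The image of $\nu$ in $X/W$ is
algebraic by induction. Suppose that it is not the Haar measure of $X/W$. Haar
measures of distinct subnilmanifolds are mutually singular. So $\nu$ is carried
by finitely many proper subnilmanifolds which are permuted by $\Gamma$, and we
are done by induction. We may also assume that $\nu$ is not the Haar measure of
$X$. This leaves the case in which, for every invariant central torus $W\neq0$,
\begin{equation}\label{eq:reduced}
\text{the image of $\nu$ in $X/W$ is Haar measure, and $\nu$ is not
$W$-invariant.}
\end{equation}

Let $Z$ be an irreducible invariant central torus, chosen to be a trivial circle
if there is one. The conditional measures $\rho_y$ of $\nu$ on the $Z$-orbits
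are purely atomic. For a trivial circle this follows from Lemma~\ref{lem:mackey}
and \eqref{eq:reduced}. Otherwise $\fz$ has no non-zero vector with bounded
orbit, so the non-atomic parts of the $\rho_y$ are $Z$-invariant by
Lemma~\ref{lem:haar}. They vanish by ergodicity and \eqref{eq:reduced}. The mass
of the atom at $x$ is an invariant function of $x$. Hence each $\rho_y$ is
uniform on $r$ points, where $r$ is a constant.

If $X$ is a single $Z$-orbit, then $\nu$ is finitely supported and we are done.
We assume otherwise and derive a contradiction. Put $F(x)=\sum_{i=1}^r(x-x_i)$,
where $x_1,\dots,x_r$ are the atoms in the orbit $Zx$. After extending it over a
null set of orbits, we have a Borel map $F:X\to Z$ with
\begin{equation}\label{eq:F}
F(zx)=F(x)+rz\quad\text{for all }z,x,\qquad
F(\gamma x)=\gamma F(x)\quad\text{for a.e.\ }x .
\end{equation}
From now on, ``a.e.\ $x$'' refers to the Haar measure of $X$. Let $Z'$ be an
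irreducible invariant central torus of $X/Z$. Let $\fe\subset\fn$ be the
preimage of its Lie algebra, and put $E=\exp\fe$. Thus $[\fn,\fe]\subset\fz$.
Write $f_x(v)=F(\exp(v)x)$ for $v\in\fe$. The stabilizer of $x$ in $E$ is a
lattice, which maps onto the lattice defining $Z'$. If $\exp m$ belongs to this
stabilizer, then the Baker--Campbell--Hausdorff formula and \eqref{eq:F} give
\begin{equation}\label{eq:period}
f_x(v+m)=f_x(v)-\tfrac r2[v,m]\qquad(v\in\fe).
\end{equation}

\begin{claim*}
The algebra $\fe$ is abelian. For a.e.\ $x$ there is a linear map
$T_x:\fe\to\fz$ such that $f_x(v)-T_xv\in Z$ is a.e.\ constant in $v$.
\end{claim*}

Suppose first that $Z'$ is not a trivial circle. Define
\[
\Phi(x;v_1,v_2,v_3)=\sum_{\epsilon\in\{0,1\}^3}
(-1)^{\epsilon_1+\epsilon_2+\epsilon_3}
f_x(\epsilon_1v_1+\epsilon_2v_2+\epsilon_3v_3).
\]
By \eqref{eq:F} and \eqref{eq:period}, translating the argument of $f_x$ by an
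element of $\fz$, or by $m$ as above, changes $f_x$ by an affine function. So
$\Phi$ descends to a map $X\times(Z')^3\to Z$, which is equivariant. By
Lemma~\ref{lem:affine}, $\Phi(x;\cdot)$ is affine for a.e.\ $x$. Hence
$f_x(v_1+v_2+v_3)$ is almost everywhere a sum of functions each of which omits
one of the three variables. It follows that all third differences of $f_x$
vanish almost everywhere.

The second differences of $f_x$ are then a.e.\ constant. These constants form a
continuous symmetric biadditive map, which lifts to a symmetric bilinear map
$Q:\fe\times\fe\to\fz$. The first differences of $f_x(v)-\frac12Q(v,v)$ are
a.e.\ constant, so in the same way
\[
f_x(v)=\tfrac12Q(v,v)+T_xv+\text{const}\qquad\text{for a.e.\ }v,
\]
with $T_x$ linear. Comparing with \eqref{eq:period}, we get
$Q(v,m)=-\frac r2[v,m]$ for all $v$, and for a set of $m$ which spans $\fe$. One
side is symmetric and the other is antisymmetric, so both vanish. This proves
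the Claim in this case.

Suppose now that $Z'$ is a trivial circle. Then $\fe=\fz\oplus\R v$ is abelian,
and $D_\gamma v=v+c_\gamma$ with $c_\gamma\in\fz$. The function
$\theta_t(x)=f_x(tv)-f_x(0)$ factors through $X/Z$ and satisfies
\[
\theta_t(\gamma x)=\gamma\theta_t(x)-rtc_\gamma .
\]
Haar measure on $X/Z$ is the image of $\nu$, so it is ergodic. Hence the law
$\tau_t$ of $\theta_t$ is invariant and ergodic under the affine maps
$z\mapsto\gamma z-rtc_\gamma$. Also $\tau_t\to\delta_0$ as $t\to0$, since
translations are continuous in measure. It follows that $\tau_t$ is a point mass
for small $t$. Indeed, if $Z$ is a trivial circle, then $\tau_t$ is the Haar
measure of a coset of a closed subgroup, which must be trivial. If not, apply
Lemma~\ref{lem:isolated} to the law of the difference of two independent samples
of $\tau_t$. It shows that $\tau_t$ has an atom of mass more than $\frac12$.
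This atom is a fixed point, and so has full mass. By the cocycle identity,
$\theta_t$ is a.e.\ constant for every $t$, and the constant is a continuous
homomorphism of $t$. The Claim follows by Fubini's theorem.

\smallskip
By \eqref{eq:F}, $T_x$ is multiplication by $r$ on $\fz$, it depends only on the
image of $x$ in $X/Z$, and $T_{\gamma x}=D_\gamma T_xD_\gamma^{-1}$. Apply
Proposition~\ref{prop:linear}(a) to the law of $T_x$ in $\Hom(\fe,\fz)$. We find
that $T_x$ is equivariant, so by ergodicity it is a.e.\ equal to a constant $T$.
Let $\exp m\in E\cap\Lambda$. By \eqref{eq:period} at $x=n\Lambda$, the vector
$T\Ad(n)m$ lies in the lattice defining $Z$ for a.e.\ $n\in N$. By continuity it
does not depend on $n$. So $T[\fn,m]=0$. Since $[\fn,m]\subset\fz$ and $T$ is
injective on $\fz$, we get $[\fn,m]=0$.

Thus $W=E/(E\cap\Lambda)$ is an invariant central torus of $X$. The map $T$ is
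rational, so $\ker T$ is the Lie algebra of an invariant subtorus
$W'\subset W$, and $\fe=\fz\oplus\ker T$. Let $\eta$ be the family of
conditional measures of $\nu$ on the $W$-orbits. By \eqref{eq:reduced}, each
$\eta_y$ projects to the Haar measure of a $Z'$-orbit. We now contradict
\eqref{eq:reduced} in each case.

If $Z'$ is a trivial circle, then so is $W'$, and hence so is $Z$, by our choice
of $Z$. Then $\Gamma$ acts trivially on $W$. By Lemma~\ref{lem:mackey}, $\nu$ is
invariant under a closed subgroup of $W$ which projects onto $Z'$. Its identity
component contradicts \eqref{eq:reduced}.

Otherwise Haar measure on $Z'$ is ergodic under every Zariski dense subgroup of
$\Gamma$. By Theorem~\ref{thm:input}(b), the invariant measure $\Delta\eta$ on
$W$ is then a mixture of Haar measures of cosets of invariant subtori that
project onto $Z'$. If $Z$ is a trivial circle, all these subtori contain $W'$.
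So $\|\eta\|_\chi=0$ for every character $\chi$ which is non-trivial on $W'$,
and $\nu$ is $W'$-invariant, contradicting \eqref{eq:reduced}. If $Z$ is not a
trivial circle, then all these cosets contain torsion points, so there are
countably many of them. Since $\nu$ is not $W$-invariant, $\Delta\eta$ is not
Haar measure. It therefore gives positive mass to a coset of an invariant
subtorus $W_1$ with $0\ne W_1\ne W$. Then $\eta^{W_1}\ne0$, so the image of
$\nu$ in $X/W_1$ is not Haar measure. This again contradicts \eqref{eq:reduced}.
\end{proof}

\subsection{Stationary measures}
The \emph{torus factor} of a subnilmanifold $Y=My$ is the space $T$ of
$[M,M]$-orbits in $Y$. The next statement does not require
\eqref{eq:criterion}.

\begin{prop}\label{prop:factor}
Let $\Gamma\le\Aut(X)$ with $G$ connected, and let $Y=My$ be an invariant
subnilmanifold with torus factor $T$. Let $\mu$ be generating and let $\nu$ be a
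$\mu$-stationary measure on $Y$. If $\nu$ projects to the Haar measure of $T$,
and this Haar measure is ergodic, then $\nu$ is the Haar measure of $Y$.
\end{prop}

\begin{proof}
Fix an origin in $T$, and let $\chi\neq1$ be a character of $T$. We first show
that for every $\varepsilon>0$ there are $\gamma_1,\dots,\gamma_n\in\Gamma$ with
\begin{equation}\label{eq:uniform}
\int_T\Bigl|\frac1n\sum_{i=1}^n\chi(g\gamma_it)\Bigr|^2dt<\varepsilon
\qquad\text{for all }g\in\Gamma .
\end{equation}
Each function $\chi\circ g$ is a constant multiple of a character $\chi^g$.
Suppose that $\chi^g=\chi$ for all $g$. By ergodicity,
$\chi\circ\gamma=c\chi$ with $c\ne1$ for some $\gamma$, and we can take
$\gamma_i=\gamma^i$. Otherwise let $k\geq1$ be the dimension of the affine span
of the linear parts of the elements of $\Gamma$ on $T$. Since $G$ is an
irreducible variety, we can choose $\gamma_1,\gamma_2,\dots$ so that any $k+1$
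of their linear parts are affinely independent. If $k+1$ of the characters
$\chi^{g\gamma_i}$ were equal, then $\chi^{g\gamma}$ would not depend on
$\gamma$, which we have excluded. So the integral in \eqref{eq:uniform} is at
most $k/n$.

Let $\widetilde\nu$ be given by Proposition~\ref{prop:lift}. By part (3) of that
proposition, it is carried by the closed set on which all $\pi_\gamma$ take
values in $Y$. On this set define $\varphi=\chi\circ\pi_e$. Every measure
$\delta_*\nu$ projects to the Haar measure of $T$. So by \eqref{eq:relations},
the left side of \eqref{eq:uniform} is the integral of
$|\frac1n\sum_i\varphi\circ R_{\gamma_i}|^2$ against $(\iota_g\delta)_*\nu$. Its
integral against $\widetilde\nu$ is therefore at most $\varepsilon$. It follows
that $\varphi$ is orthogonal to the right invariant functions in
$L^2(\widetilde\nu)$.

This holds for every $\chi\ne1$. So for a.e.\ ergodic component $\eta$ of
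$\widetilde\nu$ under the right action, $(\pi_e)_*\eta$ projects to the Haar
measure of $T$. By Proposition~\ref{prop:invariant}, applied to $\widetilde X$,
the measure $\eta$ is algebraic. Hence $(\pi_e)_*\eta$ is a finite convex
combination of Haar measures of subnilmanifolds $M'y'\subset Y$, and each of
these must project onto $T$. Then $M'[M,M]=M$, and so $M'=M$ because $M$ is
nilpotent. Thus $(\pi_e)_*\eta$ is the Haar measure of $Y$. Integrating over
$\eta$ gives the same for $\nu$.
\end{proof}

Recall that a point of $X$ is \emph{rational} if it is represented by an element
of $N$ having a positive power in $\Lambda$. Rational points have finite orbits
under $\Aut(X)$. The orbit of a rational point under a closed connected subgroup
is closed exactly when the subgroup is rational.

\begin{proof}[Proof of Theorem~\ref{thm:nil}, assuming \eqref{eq:criterion}]
The group $A=\exp\fn^L$ is a rational $\Gamma$-invariant subgroup of $N$. Call a
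subnilmanifold \emph{special} if it contains a point $aq$, with $a\in A$ and $q$
a rational point. The space $X$ is special. We show by induction on $\dim Y$
that the action on every invariant special subnilmanifold $Y$ is stiff. The
induction is carried out for all subgroups of finite index in $\Gamma$ at once.

Write $Y=My$ with $y=aq$. By Lemma~\ref{lem:index} we may assume that $G$ is
connected and that $\Gamma$ fixes $q$. Then $Aq$ is an invariant subnilmanifold.
The intersection $Y\cap Aq$ is compact and is locally an orbit of the connected
group $A\cap M$. So it is a finite union of closed orbits of this group. Using
Lemma~\ref{lem:index} again, we may assume that $\Gamma$ preserves
$(A\cap M)y$.

Let $T$ be the torus factor of $Y$, with origin at the image of $y$. Let
$T_1\subset T$ be the image of $(A\cap M)y$, which is an invariant subtorus, and
put $T_0=T/T_1$. The group $\Gamma$ fixes the origin of $T_0$, so it acts on
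$T_0$ by automorphisms. The Lie algebra of $T_0$ is $\fm/([\fm,\fm]+\fm^L)$,
which has no non-zero $L$-fixed vector. On the Lie algebra of $T_1$ the group
$L$ acts trivially, so $\Gamma$ acts there unipotently.

Let $\mu$ be generating. It is enough to prove invariance of an ergodic
$\mu$-stationary measure $\nu$ on $Y$. Its image in $T_0$ is invariant by
\S\ref{sec:tori}. The torus $T$ is obtained from $T_0$ by successive extensions
by trivial circles. So the image $\nu_T$ of $\nu$ in $T$ is invariant by
Lemma~\ref{lem:convex}(a). It is ergodic, and hence algebraic by
Proposition~\ref{prop:invariant}. If $\nu_T$ is the Haar measure of $T$, then
$\nu$ is invariant by Proposition~\ref{prop:factor}.

Otherwise $\nu_T$ is carried by finitely many cosets $C_1,\dots,C_k$ of proper
subtori, which are permuted by $\Gamma$. Let $Y_i\subset Y$ be the preimage of
$C_i$. It is a subnilmanifold of smaller dimension, and we check that it is
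special. The image of $C_i$ in $T_0$ is a coset of a subtorus and has a finite
orbit. Since no quotient of the Lie algebra of $T_0$ has a non-zero fixed
vector, this image contains a torsion point. So $C_i$ meets $t+T_1$ for some
torsion point $t\in T$. The rational points of $a^{-1}Y=(a^{-1}Ma)q$ project
onto the torsion points of its torus factor. Hence $t$ is the image of a point
$aq'\in Y$ with $q'$ rational, and $Y_i$ meets $(A\cap M)aq'$, as required.

Let $\Gamma_1$ be a normal subgroup of finite index which preserves each $Y_i$,
and let $\mu_1$ be as in Lemma~\ref{lem:index}. The restrictions of $\nu$ to the
sets $Y_i\setminus\bigcup_{j<i}Y_j$ are $\mu_1$-stationary. By induction they
are $\Gamma_1$-invariant. So $\nu$ is $\Gamma$-invariant by
Lemma~\ref{lem:index}.

This proves stiffness. The ergodic stationary measures are then algebraic by
Proposition~\ref{prop:invariant}.
\end{proof}

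\section{When the fixed subspace is not invariant}\label{sec:converse}

We now assume that $\Gamma\le\Aut(X)$ satisfies \eqref{eq:radical} but not
\eqref{eq:criterion}, and construct a stationary measure which is not invariant.
Compact factors are allowed, so this will complete the proofs of both Theorem
\ref{thm:torus} and Theorem~\ref{thm:nil}.

The walk is supplied by the following lemma. A closely related criterion, in
terms of orbit-proximal points, is announced in \cite{FV}. We give a direct
proof, using record times as in \cite{FHTV}.

\begin{lem}\label{lem:records}
Let a countable group $\Gamma$ act by homeomorphisms on a compact metric space.
Let $F$ be a non-empty finite set of points with infinite orbits. Suppose that
there are $g_n\in\Gamma$ such that
\begin{equation}\label{eq:contract}
\operatorname{dist}(g_n^{\pm1}\gamma x,F)\underset{n\to\infty}{\longrightarrow}0
\qquad\text{for all }\gamma\in\Gamma,\ x\in F .
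\end{equation}
Then some symmetric $\mu$ with $\supp\mu=\Gamma$ has a stationary measure which
is not invariant.
\end{lem}

\begin{proof}
No invariant probability measure is carried by $F$. By compactness there is
$\varepsilon>0$ such that no invariant probability measure gives mass at least
$1-\varepsilon$ to the closed $\varepsilon$-neighborhood $F_\varepsilon$ of $F$.

Fix a large $k_0$ and write $\Gamma=\{\gamma_k:k\ge k_0\}$. We choose elements
$h_k$, $k\geq k_0$, recursively, and call $h_k^{\pm1}$ and $\gamma_k^{\pm1}$ the
letters of level $k$. By \eqref{eq:contract} we can choose $h_k$ so that
\begin{equation}\label{eq:words}
uh_k^{\pm1}wF\ \text{ lies in the $2^{-k}$-neighborhood of }\ uF
\end{equation}
for all words $u,w$ of length at most $(k+1)^2$ in the letters of level less
than $k$, including the empty word. Let $\mu$ be the law of the following random
letter. First choose a level, which is at least $k$ with probability $k_0/k$.
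Given the level $k$, take $\gamma_k$ with probability $2^{-k}$ and $h_k$
otherwise. Finally, invert with probability $\frac12$. This measure is symmetric
and has full support.

Let $b_1,b_2,\dots$ be independent letters of this kind. For each $k\geq k_0$
consider three events:
\begin{itemize}
\item the first letter of level at least $k$ has level $k$ and was chosen as
$\gamma_k^{\pm1}$;
\item the first two letters of level at least $k$ both have level $k$;
\item none of the first $(k+1)^2$ letters has level greater than $k$.
\end{itemize}
Their probabilities are at most $2^{-k}$, $(k+1)^{-2}$ and $e^{-k}$. So if $k_0$
is large, then with probability at least $1-\varepsilon$ none of them occurs for
any $k$. Assume that this is the case.

Let $1=n_1<n_2<\cdots$ be the times at which the level exceeds all earlier
levels, and let $k_1<k_2<\cdots$ be these levels. For $n_j\le n<n_{j+1}$ we have
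$b_1\cdots b_n=uh_{k_j}^{\pm1}w$, where $u=b_1\cdots b_{n_j-1}$ and $u,w$ are as
in \eqref{eq:words}. By induction on $j$, the set $b_1\cdots b_nF$ lies within
distance $\sum_{k\geq k_0}2^{-k}\le\varepsilon$ of $F$. Hence
$(\mu^{*n}*\delta_x)(F_\varepsilon)\ge1-\varepsilon$ for $x\in F$ and all $n$. A
limit point of the Ces\`aro averages of these measures is stationary and
satisfies the same inequality. So it is not invariant.
\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{thm:torus} and \ref{thm:nil}]
We first pass to a torus. Let $\fm$ be the Lie algebra generated by the
$\Gamma$-translates of $\fn^L$. It is rational and invariant, and
$V=\fm/[\fm,\fm]$ is spanned by the translates of $V^L$. If $V^L$ were
invariant, then $V=V^L$, and $\fm$ would be generated by $L$-fixed vectors. Then
$\fn^L=\fm$ would be invariant, which it is not.

So we may choose a rational $\Gamma$-subquotient $E$ of $V$ for which $E^L$ is
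not invariant, of the smallest possible dimension. Let $E_\Z$ be its natural
lattice. The torus $E/E_\Z$ is an equivariant quotient of a closed invariant
subset of $X$. By the Markov--Kakutani theorem, every stationary measure on it
lifts to a stationary measure on that subset. So it is enough to verify the
hypothesis of Lemma~\ref{lem:records} on $E/E_\Z$.

Let $\fz\subset E$ be a minimal non-zero rational invariant subspace. By
minimality of $E$, the space $(E/\fz)^L$ is invariant. Hence $E^L+\fz$ is
invariant, and by minimality again it equals $E$. The group $U$ acts trivially
on $\fz$, so $\fz^L=\fz^{G^\circ}$ is invariant. It is not all of $\fz$, since
$E\ne E^L$. Therefore
\[
\fz^L=0,\qquad E=E^L\oplus\fz .
\]
This holds for every choice of $\fz$, and so $E^{G^\circ}=0$.

The group $G^\circ$ acts unipotently on $E/\fz$, so it fixes a non-zero rational
vector there. The $\Gamma$-orbit of this vector is finite. Lift the orbit to
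vectors $v_1,\dots,v_r\in E^L$. After scaling we may assume that they lie in
$E_\Z$. Each $v_j$ has an infinite orbit, because $E^{G^\circ}=0$. For every
$\gamma\in\Gamma$ and every $j$, there is $j'$ with
\begin{equation}\label{eq:permute}
\gamma v_j\in v_{j'}+(\fz\cap E_\Z).
\end{equation}
Let $e_1,\dots,e_s$ be a basis of $\fz\cap E_\Z$. For $g\in G^\circ$ let
$\Psi(g)\in E^{2r+2s}$ be the list of the vectors
\[
g^{\pm1}v_j-v_j\quad(1\le j\le r),\qquad g^{\pm1}e_i\quad(1\le i\le s).
\]
We will find an irrational $t$ and elements $g_n\in\Gamma\cap G^\circ$ with
$t\Psi(g_n)\to0$ modulo $E_\Z^{2r+2s}$. The points $tv_1,\dots,tv_r$ of
$E/E_\Z$ then have infinite orbits. By \eqref{eq:permute} they form a set $F$
satisfying \eqref{eq:contract}.

Let $\ell$ be an integral linear form on $E^{2r+2s}$. The function
$\ell\circ\Psi$ is not a non-zero constant on $G^\circ$. Indeed, its restriction
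to $L$ is a sum of matrix coefficients of $\fz$ and of its dual, and neither
contains the trivial representation. Now $\Gamma\cap G^\circ$ is Zariski dense
in the irreducible variety $G^\circ$. So it contains a sequence $g_k$ which
eventually leaves each of the countably many proper subvarieties of the form
$\{\ell\circ\Psi=c\}$, $c\in\Z$. For every $\ell$, either $\ell\circ\Psi$
vanishes identically or $|\ell(\Psi(g_k))|\to\infty$.

Let $t$ be uniformly distributed in an interval. By computing Fourier
coefficients, we see that $t\Psi(g_k)$ converges in law to the Haar measure of a
closed subgroup of $(E/E_\Z)^{2r+2s}$. The support of this measure contains $0$.
So for each $n$, the set of $t\in\R$ for which some $t\Psi(g_k)$ is at distance
less than $1/n$ from $0$ is open and dense. By Baire's theorem these sets have
an irrational point in common. This gives the required $t$ and $g_n$.
\end{proof}

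We finish with the free nilpotent groups.

\begin{proof}[Proof of Corollary~\ref{cor:free}]
Let $\Gamma$ be the image of $\Aut(F_n)$ in $\Aut(X_{n,c})$. Generating measures
on $\Aut(F_n)$ project to generating measures on $\Gamma$, and measures of full
support lift to measures of full support. So it is enough to check
\eqref{eq:criterion} for $\Gamma$. The group $G^\circ$ acts on $\fn/[\fn,\fn]$
as $\SL_n(\R)$, with unipotent kernel. Hence \eqref{eq:radical} holds with
$L\cong\SL_n(\R)$. An $L$-invariant complement $\fn_1$ of $[\fn,\fn]$ generates
$\fn$ freely. It defines an $L$-invariant grading
$\fn=\fn_1\oplus\dots\oplus\fn_c$, where $\fn_k$ is the part of degree $k$ of
the free Lie algebra on $\fn_1$.

The $L$-fixed vectors in degree $k$ correspond to the Schur modules of
rectangular shape $(j^n)$, with $k=jn$. By a theorem of Klyachko \cite{Kl},
every Schur module of degree $k$ with at most $n$ rows occurs in the free Lie
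algebra, with exactly the following exceptions: $(k)$ for $k>1$, $(1^k)$ for
$k>2$, $(2^2)$ and $(2^3)$. So the smallest degree of a non-zero $L$-fixed
vector is $c_n$.

If $c\le c_n$, then $\fn^L\subset\fn_c$. The group $U$ acts trivially on
$\fn_c$, so $\fn^L=\fn^{G^\circ}$ is $\Gamma$-invariant. If $c>c_n$, let
$\omega\neq0$ be a fixed vector of degree $c_n$. The free Lie algebra has
trivial center, so there is $\lambda\in\Lambda$ such that the component $x$ of
$\log\lambda$ in $\fn_1$ satisfies $[x,\omega]\ne0$. The inner automorphism
$\Ad(\lambda)$ belongs to $\Gamma$, and the component of $\Ad(\lambda)\omega$ in
degree $c_n+1$ is $[x,\omega]$. It is not fixed by $L$, since $n$ does not
divide $c_n+1$. So \eqref{eq:criterion} fails. Theorem~\ref{thm:nil} now gives
the corollary.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BQ2} Y.~Benoist and J.-F.~Quint, Stationary measures and invariant
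subsets of homogeneous spaces (II), \emph{J. Amer. Math. Soc.} 26 (2013),
659--734.

\bibitem{BQ3} Y.~Benoist and J.-F.~Quint, Stationary measures and invariant
subsets of homogeneous spaces (III), \emph{Ann. of Math.} 178 (2013),
1017--1059.

\bibitem{BQbook} Y.~Benoist and J.-F.~Quint, \emph{Random walks on reductive
groups}, Springer, 2016.

\bibitem{BL} P.~Bougerol and J.~Lacroix, \emph{Products of random matrices with
applications to Schr\"odinger operators}, Birkh\"auser, 1985.

\bibitem{BFLM} J.~Bourgain, A.~Furman, E.~Lindenstrauss and S.~Mozes, Stationary
measures and equidistribution for orbits of nonabelian semigroups on the torus,
\emph{J. Amer. Math. Soc.} 24 (2011), 231--280.

\bibitem{Bu} M.~Burger, Kazhdan constants for $\SL(3,\Z)$, \emph{J. Reine Angew.
Math.} 413 (1991), 36--67.

\bibitem{EL} A.~Eskin and E.~Lindenstrauss, Random walks on locally homogeneous
spaces, preprint.

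\bibitem{FHTV} J.~Frisch, Y.~Hartman, O.~Tamuz and P.~Vahidi Ferdowsi,
Choquet--Deny groups and the infinite conjugacy class property, \emph{Ann. of
Math.} 190 (2019), 307--320.

\bibitem{FV} J.~Frisch and I.~Vigdorovich, Stationary measures on compact
abelian groups, arXiv:2612.45462.

\bibitem{Fu63} H.~Furstenberg, Noncommuting random products, \emph{Trans. Amer.
Math. Soc.} 108 (1963), 377--428.

\bibitem{Fu98} H.~Furstenberg, Stiffness of group actions, in \emph{Lie groups
and ergodic theory (Mumbai, 1996)}, Tata Inst. Fund. Res., 1998, 105--117.

\bibitem{GR} Y.~Guivarc'h and A.~Raugi, Fronti\`ere de Furstenberg,
propri\'et\'es de contraction et th\'eor\`emes de convergence, \emph{Z. Wahrsch.
Verw. Gebiete} 69 (1985), 187--242.

\bibitem{HLL1} W.~He, T.~Lakrec and E.~Lindenstrauss, Affine random walks on the
torus, \emph{Int. Math. Res. Not.} (2022); arXiv:2003.03743.

\bibitem{HLL2} W.~He, T.~Lakrec and E.~Lindenstrauss, Equidistribution of affine
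random walks on some nilmanifolds, arXiv:2103.06670.

\bibitem{HdS} W.~He and N.~de Saxc\'e, Semisimple random walks on the torus,
\emph{Ergodic Theory Dynam. Systems} (2025).

\bibitem{HK} B.~Host and B.~Kra, Nonconventional ergodic averages and
nilmanifolds, \emph{Ann. of Math.} 161 (2005), 397--488.

\bibitem{Kl} A.~A.~Klyachko, Lie elements in the tensor algebra, \emph{Siberian
Math. J.} 15 (1974), 914--920.

\bibitem{PSS} R.~Prohaska, C.~Sert and R.~Shi, Expanding measures: random walks
and rigidity on homogeneous spaces, \emph{Forum Math. Sigma} 11 (2023);
arXiv:2104.09546.

\bibitem{Ra} M.~S.~Raghunathan, \emph{Discrete subgroups of Lie groups},
Springer, 1972.

\bibitem{Zi} R.~J.~Zimmer, \emph{Ergodic theory and semisimple groups},
Birkh\"auser, 1984.

\end{thebibliography}
\end{document}
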